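\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Lei}{\mathrm{Lei}}
\newcommand{\ep}{\varepsilon}

\title{Partial Algebras Over Arbitrary Operads of Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilson showed that partial algebras over an operad of flat complexes can be replaced by genuine algebras when the symmetric groups act projectively. We determine the homotopy theory of partial algebras with no assumption on these actions, over any commutative ring. It depends only on the quasi-isomorphism type of the operad, and it is equivalent to the homotopy theory of genuine algebras over a $\Sigma$-flat resolution. In particular, every $E_\infty$-algebra has a functorial, strictly commutative partial model, unique up to quasi-isomorphism. For operads with zero differential, and for bounded operads without constants, we deduce a necessary and sufficient condition for the conclusion of Wilson's theorem.
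\end{abstract}

\maketitle

\section{Introduction}

Partial algebras over an operad are due to Kriz and May \cite{KM}, who rectified them in simplicial modules. In \cite{W} Wilson did the same for flat chain complexes over a Dedekind ring $R$: if each $\cO(n)$ is projective over $R[\Sigma_n]$, then every partial $\cO$-algebra is functorially quasi-isomorphic to a genuine one. The hypothesis excludes the main example, the commutative operad over $\mathbb Z$. A partial commutative algebra, such as McClure's intersection algebra \cite{JM} or Karoubi's cochains \cite{Ka}, must first be pulled back to an $E_\infty$-operad. This leaves two questions. Which $E_\infty$-algebras arise in this way, and what is lost in pulling back?

In this paper we show that all of them arise and that nothing is lost. More generally, over any commutative ring, every quasi-isomorphism of operads of flat complexes induces an equivalence between the homotopy theories of partial algebras. So for every such operad $\cO$, partial $\cO$-algebras are equivalent to genuine algebras over $\cO\ot\cE$, where $\cE$ is the Barratt--Eccles operad. They are also equivalent to Leinster's homotopy algebras \cite{L}. This is Theorem~\ref{thm:main}.

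We then ask for which $\cO$ partial algebras can be replaced by genuine algebras over $\cO$ itself. If $\cO$ has zero differential, this happens exactly when each $\cO(n)$ is flat over $R[\Sigma_n]$. If $\cO(0)=0$ and each $\cO(n)$ is bounded, it happens exactly when each $\cO(n)$ has finite Tor-dimension over $R[\Sigma_n]$ (Theorem~\ref{thm:sharp}). No condition on the $\Sigma_n$-complexes $\cO(n)$ alone can decide the question for all operads (Example~\ref{ex}).

Some of this has precedents. For $\Sigma$-free operads of spaces acting on spectra, the equivalence between partial and genuine algebras is stated by Basterra and Mandell \cite[Theorem 2.8]{BM}, following Kriz and May. McClure \cite{JM} noted that Wilson's argument can be adapted to turn Leinster's commutative algebras into $E_\infty$-algebras. Strictly commutative models for $E_\infty$-algebras are known in a different category, that of diagrams of complexes indexed by finite sets and injections; see Richter and Shipley \cite{RSh} and Richter and Sagave \cite{RSa}. Pavlov and Scholbach \cite{PS} characterize the maps of admissible operads that induce Quillen equivalences on genuine algebras. Our main device is to multiply only elements with disjoint finite supports. It is borrowed from the box product of Sagave and Schwede \cite{SS}, and our use of nonempty supports plays the role of J.~Smith's positivity condition for symmetric spectra. The results mentioned in this paragraph are not used in the proofs.

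\section{Preliminaries}

Throughout, $R$ is a commutative ring. Complexes are $\mathbb Z$-graded and may be unbounded. We write $\ot$ for $\ot_R$ and $\ot_G$ for $\ot_{R[G]}$, and we suppress Koszul signs.

\begin{defn}
Let $G$ be a finite group. A complex $X$ of $R[G]$-modules is \emph{$G$-flat} if $X\ot_G-$ preserves injections and quasi-isomorphisms of complexes. For the trivial group we say \emph{flat}. An \emph{operad} always means an operad of flat complexes $\cO(n)$, $n\geq0$. It is \emph{$\Sigma$-flat} if each $\cO(n)$ is $\Sigma_n$-flat.
\end{defn}

A bounded below complex of flat $R[G]$-modules is $G$-flat. Over a Dedekind ring every complex of flat modules is flat, because its cycles and boundaries are flat modules. So in that case we recover the standing convention of \cite{W}. Flatness is preserved by restriction, induction and external tensor products. If $X$ is $G$-flat and $Y$ is a flat complex with a $G$-action, then $X\ot Y$ is $G$-flat and $X\ot_GY$ is flat, since $(X\ot Y)\ot_GZ=X\ot_G(Y\ot Z)$.

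Let $\mathscr C$ be the commutative operad, with $\mathscr C(n)=R$. Let $\cE\to\mathscr C$ be the Barratt--Eccles operad \cite{BF}, in which $\cE(n)$ is a free resolution of $R$ over $R[\Sigma_n]$. For any operad $\cO$, the aritywise product $\cO\ot\cE$ is $\Sigma$-flat and $\cO\ot\cE\to\cO$ is a quasi-isomorphism.

The operations of $\cO$ with $n$ inputs and $j$ outputs form the complex
\[
\cO(n,j)=\bigoplus_{\phi:\{1,\dots,n\}\to\{1,\dots,j\}}
\cO(|\phi^{-1}(1)|)\ot\dots\ot\cO(|\phi^{-1}(j)|).
\]
It is flat, and it is $\Sigma_n$-flat when $\cO$ is $\Sigma$-flat. These are the morphism complexes of a symmetric monoidal dg category $\mathbf P_\cO$, the PROP of $\cO$, whose objects are $0,1,2,\dots$ and whose product is addition.

\begin{defn}
An \emph{$\cO$-system} is a colax symmetric monoidal dg functor $A$ from $\mathbf P_\cO$ to complexes. Thus it consists of complexes $A_j$, associative and unital actions $\cO(n,j)\ot A_n\to A_j$, and chain maps
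\[
\xi:A_{j+k}\to A_j\ot A_k,\qquad A_0\to R
\]
which are natural, coassociative, counital and symmetric. Write $i_j:A_j\to A_1^{\ot j}$, $j\geq0$, for the iterates of these maps. An $\cO$-system of flat complexes is
\begin{enumerate}
\item a \emph{Leinster algebra} if each $i_j$ is a quasi-isomorphism;
\item a \emph{partial algebra} if each $i_j$ is an injective quasi-isomorphism;
\item a \emph{genuine algebra} if each $i_j$ is an isomorphism.
\end{enumerate}
With monoidal natural transformations as morphisms, these form categories
\[
\Alg(\cO)\subset\Par(\cO)\subset\Lei(\cO).
\]
\end{defn}

\begin{rmk}
Genuine algebras are ordinary $\cO$-algebras on flat complexes, and (1) is the dg form of the definition in \cite{L}. Condition (2) restates the definition in \cite{W}. Indeed, the subcomplexes $A_j\subset A_1^{\ot j}$ form a domain. Naturality of $\xi$ forces $\cO(n,j)$ to act by tensor products of operations with one output. That these land in $A_j$ is the factorization axiom of \cite{W}, and functoriality amounts to the unit and associativity axioms.
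\end{rmk}

By flatness, all the maps $A_{j_1+\dots+j_k}\to A_{j_1}\ot\dots\ot A_{j_k}$ of a Leinster algebra are quasi-isomorphisms, and for a partial algebra they are injective. A morphism of Leinster algebras is a \emph{quasi-isomorphism} if it is one on $A_1$, or equivalently on every $A_j$. If a morphism between systems of flat complexes is a quasi-isomorphism for every $j$, and one of the two systems is a Leinster algebra, then so is the other.

\begin{defn}
A functor $\Phi$ between two of these categories is a \emph{homotopy equivalence} if there is a functor $\Psi$ in the other direction such that both preserve quasi-isomorphisms, and $\Phi\Psi$ and $\Psi\Phi$ are joined to the identity functors by finite zigzags of natural quasi-isomorphisms.
\end{defn}

Homotopy equivalences have the two-out-of-three property. They become equivalences when quasi-isomorphisms are inverted, in either the ordinary or the $\infty$-categorical sense.

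We will use modules over an operad $\cQ$, for which see \cite{F}. A \emph{right $\cQ$-module} is a contravariant dg functor $M$ from $\mathbf P_\cQ$ to complexes, that is, a symmetric sequence with a right action of $\cQ$. Right modules form a symmetric monoidal category under
\[
(M\odot M')(n)=\bigoplus_{a+b=n}\big(M(a)\ot M'(b)\big)\ot_{\Sigma_a\times\Sigma_b}R[\Sigma_n].
\]
The free right module on a generator of arity $a$ is $\cQ^{\odot a}=\cQ(-,a)$. An \emph{$(\cO,\cQ)$-bimodule} is an $\cO$-algebra in this category.

For a dg functor $A$ from $\mathbf P_\cQ$ to complexes, let $M\ot_\cQ A$ be the tensor product over $\mathbf P_\cQ$. Thus $\cQ^{\odot a}\ot_\cQ A=A_a$. If $A$ is a $\cQ$-system, there are natural maps
\[
(M\odot M')\ot_\cQ A\to(M\ot_\cQ A)\ot(M'\ot_\cQ A),
\]
given by $\xi$ on free modules and extended by colimits in each variable. They make $-\ot_\cQ A$ a colax symmetric monoidal functor. It therefore takes $\cO$-systems with values in right $\cQ$-modules to $\cO$-systems of complexes.

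Finally, we record two standard facts. A \emph{triangular decomposition} of a complex $X$ is a decomposition of graded modules $X=\bigoplus X_\mu$, indexed by a well-ordered set, such that $dX_\mu\subset\bigoplus_{\nu\leq\mu}X_\nu$. Its \emph{layers} are the $X_\mu$ with the diagonal part of the differential.

\begin{lem}\label{lem:layers}
A chain map which preserves triangular decompositions, and is a quasi-isomorphism on each layer, is a quasi-isomorphism. A complex with flat layers is flat.
\end{lem}

\begin{proof}
The first claim follows by transfinite induction, using the five lemma and the exactness of directed unions. For the second, note that $X\ot Z$ has layers $X_\mu\ot Z$.
\end{proof}

\begin{lem}\label{lem:kflat}
Let $M\to M'$ be a quasi-isomorphism of right modules over a dg category (for example a ring). Suppose that tensoring with $M$, and with $M'$, preserves quasi-isomorphisms of left modules. Then $M\to M'$ remains a quasi-isomorphism after tensoring with any left module $A$.
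\end{lem}

\begin{proof}
By hypothesis we may replace $A$ by a semi-free resolution \cite{Ke}. Tensoring with a semi-free module preserves quasi-isomorphisms.
\end{proof}

\section{Main Result}

This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
Let $R$ be any commutative ring.
\begin{enumerate}
\item For every quasi-isomorphism of operads $f:\cQ\to\cO$, the restriction functors $f^*:\Par(\cO)\to\Par(\cQ)$ and $f^*:\Lei(\cO)\to\Lei(\cQ)$ are homotopy equivalences.
\item For every $\Sigma$-flat operad $\cQ$, the inclusions of $\Alg(\cQ)$ in $\Par(\cQ)$ and in $\Lei(\cQ)$ are homotopy equivalences.
\item For every operad $\cO$, the functors
\[
\Lei(\cO)\longleftarrow\Par(\cO)\longrightarrow\Par(\cO\ot\cE)\longleftarrow\Alg(\cO\ot\cE)
\]
are homotopy equivalences.
\end{enumerate}
\end{thm}

Part (2) is Wilson's theorem, extended to arbitrary rings, unbounded complexes and Leinster algebras. The main point is (1), where nothing is assumed about the symmetric group actions on either operad.

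Here is the plan. For a Leinster $\cQ$-algebra $A$ we construct natural quasi-isomorphisms
\[
A\xleftarrow{\ \ep\ }BA\xrightarrow{\ \lambda\ }f^*LA,
\qquad\qquad
A\xleftarrow{\ \ep\ }B^0A\xrightarrow{\ \delta\ }WA,
\]
the second pair when $\cQ$ is $\Sigma$-flat. Here $LA$ is a Leinster $\cO$-algebra, which is partial if $A$ is, and $WA$ is a genuine $\cQ$-algebra. The second diagram is modeled on the one in \cite{KM,W}.

Both $BA$ and $B^0A$ come from resolutions of $\cQ$ as a bimodule over itself, and $LA$ is obtained by replacing the left action of $\cQ$ by one of $\cO$. For an ordinary resolution this would change the homology. The reason is that a monomial in which a generator is repeated involves coinvariants, and these do not preserve quasi-isomorphisms. In a partial algebra we are free to leave such monomials undefined. So we give each generator a nonempty finite support and allow only monomials whose generators have disjoint supports. What has to be shown is that enough monomials remain to form a domain.

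\subsection{Definition of the bimodule $F$}

Fix an operad $\cQ$ and let $\omega=\{0,1,2,\dots\}$. Consider a well-ordered set of generators $v$, each having a degree $|v|\in\mathbb Z$, an arity $a(v)\geq0$, and a finite \emph{support} $s(v)\subset\omega$. The free graded right module and the free graded $(\cQ,\cQ)$-bimodule on these generators are
\[
V=\bigoplus_v\cQ^{\odot a(v)}[|v|],\qquad F=\bigoplus_{n\geq0}\cQ(n)\ot_{\Sigma_n}V^{\odot n},
\]
where $[m]$ raises degrees by $m$. One can picture a monomial of $F$ as a tree with three rows. There is an operation of $\cQ$ at the root, a row of generators above it, and a row of operations of $\cQ$ on top. A monomial of $F^{\odot j}$ is a forest of $j$ such trees.

We sort these forests by the generators in their middle row. For a finite multiset of generators $\mu=\{v_1\geq\dots\geq v_n\}$, put
\[
|\mu|=\sum|v_i|,\qquad a(\mu)=\sum a(v_i),\qquad s(\mu)=\bigcup s(v_i),
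\]
and let $\Sigma_\mu\subset\Sigma_n$ be the stabilizer of $(v_1,\dots,v_n)$. In formulas involving $\mu$, the letter $n$ always denotes its size. We have
\begin{equation}\label{eq:F}
\begin{gathered}
F^{\odot j}=\bigoplus_n\cQ(n,j)\ot_{\Sigma_n}V^{\odot n}=\bigoplus_\mu F_{j,\mu},\\
F_{j,\mu}=\cQ(n,j)\ot_{\Sigma_\mu}\cQ^{\odot a(\mu)}[|\mu|].
\end{gathered}
\end{equation}
Here $\Sigma_\mu$ acts on the last factor by signed block permutations.

Order the multisets lexicographically, with a proper initial segment counted as smaller. This is a well-ordering, as for Cantor normal forms. Replacing one member of a multiset by finitely many smaller generators makes the multiset smaller.

Call $\mu$ \emph{admissible} if $s(v_i)\cap s(v_k)=\emptyset$ for all $i\neq k$. For $j\geq0$ and $U\subset\omega$ define
\[
N_j=\bigoplus_{\mu\text{ admissible}}F_{j,\mu},\qquad
N^U=\bigoplus_{\substack{\mu\text{ admissible}\\ s(\mu)\subset U}}F_{1,\mu}.
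\]
We consider differentials that make $F$ a dg bimodule and satisfy
\begin{equation}\label{eq:cell}
dv\in N^{s(v)},\quad\text{and $dv$ involves only generators smaller than $v$.}
\end{equation}
On $F_{j,\mu}$ such a differential has two parts. The first comes from the differential of $\cQ$ and preserves $F_{j,\mu}$. The second replaces a member $v$ of $\mu$ by smaller generators, with pairwise disjoint supports contained in $s(v)$. This lowers $\mu$, preserves admissibility, and does not enlarge $s(\mu)$. So \eqref{eq:F} is a triangular decomposition, and $N_j$ and $N^U$ are dg right submodules.

\begin{defn}
A \emph{resolution} of $\cQ$ is a dg bimodule $F$ as above, satisfying \eqref{eq:cell}, together with a bimodule map $\ep:F\to\cQ$ whose restriction to $N^U$ is a quasi-isomorphism for every nonempty $U\subset\omega$. It is \emph{supported} if every $s(v)$ is nonempty, and \emph{plain} if every $s(v)$ is empty.
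\end{defn}

\begin{lem}\label{lem:exist}
Every operad has a supported resolution and a plain resolution.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of nonempty finite subsets of $\omega$ in the first case, and let $\mathcal S=\{\emptyset\}$ in the second. We adjoin generators in stages $0,1,2,\dots$. Each stage is well-ordered arbitrarily and placed after the earlier ones.

At stage $0$ take, for each $S\in\mathcal S$, a generator $u_S$ of degree $0$, arity $1$ and support $S$. Set $du_S=0$ and $\ep(u_S)=1$.

At stage $r+1$ consider all triples $(S,z,y)$, where $S\in\mathcal S$, where $z$ is a homogeneous cycle of some arity $a$ in the module $N^S$ of stage $r$, and where $y\in\cQ(a)$ has degree $|z|+1$ and $dy=\ep(z)$. For each triple adjoin a generator $v$ of degree $|z|+1$, arity $a$ and support $S$. Set $dv=z$ and $\ep(v)=y$. The identities $d^2=0$ and $d\ep=\ep d$ hold on generators, hence everywhere, and \eqref{eq:cell} is satisfied.

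Let $F$ be the union of the stages and let $U$ be nonempty. Some $S\in\mathcal S$ lies in $U$, and the right module generated by $u_S$ maps isomorphically to $\cQ$. So $N^U\to\cQ$ is onto in homology. Any cycle of $N^U$ lies, at a finite stage, in $N^S$ for some $S\in\mathcal S$ contained in $U$. If its image in $\cQ$ is a boundary, then it is a boundary in $N^S$ at the next stage. So the map is also injective in homology.
\end{proof}

\subsection{The domain $N_*$}\label{sec:domain}

In this subsection and the next we assume one of the following:
\begin{itemize}
\item $F$ is a supported resolution of $\cQ$; or
\item $F$ is a plain resolution of $\cQ$, and $\cQ$ is $\Sigma$-flat.
\end{itemize}
In the first case an admissible multiset has no repeated member, so $\Sigma_\mu$ is trivial. Thus in both cases
\begin{equation}\label{eq:flat}
\cQ(n,j)\text{ is $\Sigma_\mu$-flat for every admissible $\mu$.}
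\end{equation}
In particular the layers of $N_j$, and hence $N_j$ itself, are flat in each arity.

The left action of $\cQ(j,k)$ takes $F_{j,\mu}$ to $F_{k,\mu}$. Also $N_{j+k}\subset N_j\odot N_k$, because any part of an admissible multiset is admissible, and $N_0=\cQ^{\odot0}$. So $N_*$ is a $\cQ$-system with values in right $\cQ$-modules. The maps $\ep^{\odot j}$ restrict to a morphism of such systems $\ep_j:N_j\to\cQ^{\odot j}$.

\begin{lem}\label{lem:domain}
Each $\ep_j:N_j\to\cQ^{\odot j}$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
This is clear for $j=0$, and it holds for $j=1$ because $N_1=N^\omega$. Assume it for $j$. Sort the monomials of $N_{j+1}$ by the multiset $\mu$ of generators in their first $j$ trees. The inclusion $N_{j+1}\subset N_j\odot N_1$ becomes
\[
\bigoplus_{\mu\text{ admissible}}F_{j,\mu}\odot N^{\omega\setminus s(\mu)}
\ \subset\
\bigoplus_{\mu\text{ admissible}}F_{j,\mu}\odot N^\omega .
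\]
Both decompositions are triangular. The differential of a layer is the tensor product of the layer differential of $F_{j,\mu}$ and the full differential of the second factor.

Since $s(\mu)$ is finite, its complement is nonempty. So $N^{\omega\setminus s(\mu)}\subset N^\omega$ is a quasi-isomorphism, as both sides map quasi-isomorphically to $\cQ$. It remains one after applying $F_{j,\mu}\odot-$, because $F_{j,\mu}$ is flat in each arity. By Lemma~\ref{lem:layers}, $N_{j+1}\subset N_j\odot N_1$ is a quasi-isomorphism. So is $\ep_j\odot\ep_1$, by induction and flatness, and $\ep_{j+1}$ is the composite.
\end{proof}

\subsection{Quasi-isomorphism of $BA$ and $A$}

For a $\cQ$-system $A$, define a $\cQ$-system $BA$ by
\[
BA_j=N_j\ot_\cQ A.
\]
The maps $\ep_j$ induce a natural morphism $\ep:BA\to A$.

\begin{lem}\label{lem:B}
If $A$ is a Leinster algebra, then so is $BA$, and $\ep$ is a quasi-isomorphism. If $A$ is a partial algebra, then so is $BA$.
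\end{lem}

\begin{proof}
For any dg functor $A$ on $\mathbf P_\cQ$, the complex $N_j\ot_\cQ A$ has a triangular decomposition with layers
\begin{equation}\label{eq:B}
\cQ(n,j)\ot_{\Sigma_\mu}A_{a(\mu)}[|\mu|],\qquad\mu\text{ admissible.}
\end{equation}
By \eqref{eq:flat} and Lemma~\ref{lem:layers}, the functor $N_j\ot_\cQ-$ preserves quasi-isomorphisms. So does $\cQ^{\odot j}\ot_\cQ-$, which is evaluation at $j$. Lemmas~\ref{lem:kflat} and~\ref{lem:domain} now show that $BA_j\to A_j$ is a quasi-isomorphism. If $A$ is a Leinster algebra, the layers \eqref{eq:B} are flat. Hence each $BA_j$ is flat, and $BA$ is a Leinster algebra.

Now let $A$ be partial. As a graded module, $BA_j$ has one summand for each tuple $(\mu_1,\dots,\mu_j)$ of multisets whose sum $\mu$ is admissible. The map $i_j$ sends it into the summand of $(BA_1)^{\ot j}$ with the same index. Up to a shift, this map is obtained by applying
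\[
\big(\cQ(n_1)\ot\dots\ot\cQ(n_j)\big)\ot_{\Sigma_{\mu_1}\times\dots\times\Sigma_{\mu_j}}-
\]
to the injection $A_{a(\mu)}\to A_{a(\mu_1)}\ot\dots\ot A_{a(\mu_j)}$, where $n_k$ is the size of $\mu_k$. By \eqref{eq:flat} it is injective.
\end{proof}

\subsection{$LA$ as a partial $\cO$-algebra}\label{sec:L}

We now prove part (1). Let $f:\cQ\to\cO$ be a quasi-isomorphism, and let $F$ be a supported resolution of $\cQ$. Extending the left action along $f$ gives the $(\cO,\cQ)$-bimodule
\[
F'=\bigoplus_n\cO(n)\ot_{\Sigma_n}V^{\odot n}.
\]
The differential of a generator $v$ of $F'$ is the image of $dv$ under the map $F\to F'$ induced by $f$. In terms of trees, the root is now labeled by $\cO$. The map $f\ep$ extends to a map of $(\cO,\cQ)$-bimodules $\ep':F'\to\cO$.

Let $N'_j\subset(F')^{\odot j}$ be the sum of the summands indexed by admissible multisets. Condition \eqref{eq:cell} is inherited by $F'$. So, as before, $N'_*$ is an $\cO$-system with values in right $\cQ$-modules. For a Leinster $\cQ$-algebra $A$ put
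\[
LA_j=N'_j\ot_\cQ A.
\]
This is an $\cO$-system, and $F\to F'$ induces a natural morphism $\lambda:BA\to f^*LA$.

The groups $\Sigma_\mu$ are trivial for admissible $\mu$. So on the layers \eqref{eq:B} the map $\lambda$ is
\[
f\ot1:\ \cQ(n,j)\ot A_{a(\mu)}[|\mu|]\longrightarrow\cO(n,j)\ot A_{a(\mu)}[|\mu|],
\]
with no coinvariants. This is a quasi-isomorphism of flat complexes. By Lemma~\ref{lem:layers}, each $LA_j$ is flat and $\lambda$ is a quasi-isomorphism for every $j$. Hence $LA$ is a Leinster algebra. If $A$ is partial then so is $LA$, by the last paragraph of the proof of Lemma~\ref{lem:B} with $\cO(n_k)$ in place of $\cQ(n_k)$. The zigzag $A\leftarrow BA\to f^*LA$ joins $f^*L$ to the identity, and shows that $L$ preserves quasi-isomorphisms.

For the other composite, let $C$ be a Leinster $\cO$-algebra. The maps
\[
N'_j\ot_\cQ f^*C\xrightarrow{\ \ep'\ }\cO^{\odot j}\ot_\cQ f^*C\longrightarrow\cO^{\odot j}\ot_\cO C=C_j
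\]
form a natural morphism of $\cO$-systems $\kappa:Lf^*C\to C$. By construction $f^*\kappa\circ\lambda$ is the map $\ep:Bf^*C\to f^*C$. Since $\lambda$ and $\ep$ are quasi-isomorphisms, so is $\kappa$. Thus $L$ is a homotopy inverse to $f^*$, both on Leinster algebras and on partial algebras.

\subsection{The $\cQ$-algebra $WA$}

Next we prove part (2). Let $\cQ$ be $\Sigma$-flat, let $F$ be a plain resolution, and write $B^0$ for the corresponding functor of Lemma~\ref{lem:B}. Every multiset is now admissible. So for a Leinster algebra $A$ we have, as graded modules,
\[
B^0A_j=\bigoplus_n\cQ(n,j)\ot_{\Sigma_n}Z_n,\qquad Z_n=V^{\odot n}\ot_\cQ A.
\]
The map $i_n$ takes $Z_n\subset B^0A_n$ to $Z_1^{\ot n}$, and $Z_1=\bigoplus_vA_{a(v)}[|v|]$.

As in \cite{W}, write $\cQ\boxtimes X=\bigoplus_n\cQ(n)\ot_{\Sigma_n}X^{\ot n}$ for the free algebra on $X$. Let $WA$ be the quotient of $\cQ\boxtimes B^0A_1$ by the ideal generated by the elements
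\[
q\cdot x-q\ot i_n(x),\qquad q\in\cQ(n),\quad x\in B^0A_n,
\]
where $q\cdot x\in B^0A_1$ is given by the action on $B^0A$. These elements span a subcomplex, so $WA$ is a dg algebra over $\cQ$. Let $\delta_1:B^0A_1\to WA$ be the canonical map, and put $\delta_j=\delta_1^{\ot j}i_j$. The relations say that $\delta$ commutes with operations having one output. By naturality of $\xi$ it commutes with all operations, so it is a morphism of $\cQ$-systems.

To identify $WA$, forget the differentials. A map from $WA$ to a graded $\cQ$-algebra $C$ is a linear map $g:B^0A_1\to C$ such that
\[
g(q\cdot x)=q\big(g^{\ot n}i_n(x)\big)
\]
for all $q$ and $x$. Taking $x\in Z_n$ shows that $g$ is determined by its restriction to $Z_1$. Conversely, given any linear map $Z_1\to C$, the same formula with $x\in Z_n$ defines $g$ on $B^0A_1$. It then holds for all $x\in B^0A_n$, by associativity of the action on $C$. So $WA=\cQ\boxtimes Z_1$ as a graded algebra.

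Therefore $WA$ also decomposes by multisets. The map $\delta_1$ preserves the decompositions, and up to a shift it is given on the summand $\mu=\{v_1\geq\dots\geq v_n\}$ by
\begin{equation}\label{eq:W}
1\ot\xi:\ \cQ(n)\ot_{\Sigma_\mu}A_{a(\mu)}\longrightarrow
\cQ(n)\ot_{\Sigma_\mu}\big(A_{a(v_1)}\ot\dots\ot A_{a(v_n)}\big).
\end{equation}
The differential of $WA$ is the derivation that equals $\delta_1d$ on $Z_1$. By \eqref{eq:cell} the decomposition is triangular, and its layers are the targets of \eqref{eq:W} with their tensor product differentials. Since $\cQ$ is $\Sigma$-flat, these layers are flat and \eqref{eq:W} is a quasi-isomorphism. By Lemma~\ref{lem:layers}, $WA$ is flat and $\delta$ is a quasi-isomorphism.

This gives the natural zigzag $A\leftarrow B^0A\to WA$. It lies in $\Par(\cQ)$ when $A$ does, and it shows that $W$ preserves quasi-isomorphisms. If $A$ is genuine, the maps on summands in the proof of Lemma~\ref{lem:B} are isomorphisms, and every tuple $(\mu_1,\dots,\mu_j)$ occurs. Then $B^0A$ is genuine, and the zigzag lies in $\Alg(\cQ)$. So $W$ is a homotopy inverse to both inclusions.

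\subsection{Completion of the proof}

For part (3), take $\cQ=\cO\ot\cE$ with its projection $f$ to $\cO$. The second and third functors in (3) are homotopy equivalences by (1) and (2). By (2) and two-out-of-three, so is $\Par(\cQ)\to\Lei(\cQ)$. The inclusions commute with $f^*$, so (1) and two-out-of-three give the same for $\Par(\cO)\to\Lei(\cO)$. This proves Theorem~\ref{thm:main}. \qed

\begin{rmk}\label{rmk:nonflat}
For $\Sigma$-flat $\cQ$, nothing is lost by considering only flat genuine algebras. Given a $\cQ$-algebra $C$ on an arbitrary complex, start with the free algebra on the set of homogeneous cycles of $C$, mapping to $C$. Then repeatedly adjoin a generator for each pair $(z,y)$, where $z$ is a cycle with image $dy$ in $C$, as in Lemma~\ref{lem:exist}. The union is functorial in $C$ and maps quasi-isomorphically to it. It is flat, since its layers are $\cQ(n)\ot_{\Sigma_\mu}R[|\mu|]$, with $\Sigma_\mu$ acting on $R$ by signs.
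\end{rmk}

\section{Applications}

We begin with the commutative operad. By an $E_\infty$-algebra we mean an algebra over $\cE$.

\begin{cor}\label{cor:E}
Over any commutative ring, partial commutative algebras and $E_\infty$-algebras have equivalent homotopy theories. In particular, every $E_\infty$-algebra is functorially quasi-isomorphic to a partial commutative algebra, and this model is unique up to quasi-isomorphism of partial commutative algebras.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main}(3) to $\mathscr C$, and use Remark~\ref{rmk:nonflat}.
\end{proof}

The model has a simple domain. For a genuine $\cE$-algebra $A$, the complex $X=LA_1$ splits as a graded module into pieces $X^S$ indexed by the finite sets $S=s(\mu)$. The $j$-fold product is defined exactly on the sum of those $X^{S_1}\ot\dots\ot X^{S_j}$ for which the $S_k$ are pairwise disjoint. Thus disjointness takes the place of general position.

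The theorem also applies to McClure's intersection algebra of a compact oriented PL manifold \cite{JM}. Two such algebras are quasi-isomorphic as partial commutative algebras if and only if the $E_\infty$-algebras associated to them in \cite{W} are quasi-isomorphic.

We now return to the hypothesis of Wilson's theorem. Call an operad $\cO$ \emph{rectifiable} if every partial $\cO$-algebra is joined to a genuine one by a zigzag of quasi-isomorphisms in $\Par(\cO)$. Recall that a complex of modules over a ring has \emph{finite Tor-dimension} if it is quasi-isomorphic to a bounded complex of flat modules.

\begin{thm}\label{thm:sharp}
Let $\cO$ be an operad over a commutative ring $R$.
\begin{enumerate}
\item Suppose $\cO$ has zero differential. Then $\cO$ is rectifiable if and only if each $\cO(n)$ is a flat $R[\Sigma_n]$-module.
\item Suppose $\cO(0)=0$ and each $\cO(n)$ is a bounded complex. Then $\cO$ is rectifiable if and only if each $\cO(n)$ has finite Tor-dimension over $R[\Sigma_n]$.
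\end{enumerate}
When these conditions hold, the genuine algebra and the zigzag can be chosen functorially.
\end{thm}

Necessity rests on two lemmas. We write $H_*(G;X)$ for the hyperhomology of a group $G$ with coefficients in a complex $X$. Fix $n$, and let $Y$ be $R^n$ placed in degree zero.

\begin{lem}\label{lem:inj}
If $\cO$ is rectifiable, then for every $R$-module $M$ the natural map
\[
H_*\big(\Sigma_n;\cO(n)\ot Y^{\ot n}\ot M\big)\longrightarrow
H_*\big(\cO(n)\ot_{\Sigma_n}Y^{\ot n}\ot M\big)
\]
is injective.
\end{lem}

\begin{proof}
Let $f:\cQ=\cO\ot\cE\to\cO$ be the projection, and let $D=\cQ\boxtimes Y$. The partial $\cO$-algebra $LD$ is quasi-isomorphic to a genuine algebra $C$. So $D$ and $f^*C$ are joined by quasi-isomorphisms in $\Par(\cQ)$, and hence in $\Alg(\cQ)$ by Theorem~\ref{thm:main}(2).

We claim that there is a direct quasi-isomorphism $D\to f^*C$. It suffices to show that if $g:C'\to C''$ and $\phi:D\to C''$ are quasi-isomorphisms of genuine algebras, then $C'$ receives one from $D$. Since $Y$ is free with zero differential, there is an algebra map $\psi:D\to C'$ such that $g\psi$ and $\phi$ are chain homotopic on $Y$. The homotopy extends to an algebra map $\cQ\boxtimes\mathrm{Cyl}(Y)\to C''$. Both end inclusions $D\to\cQ\boxtimes\mathrm{Cyl}(Y)$ are quasi-isomorphisms, because $\cQ$ is $\Sigma$-flat. So $g\psi$, and hence $\psi$, is a quasi-isomorphism.

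The resulting map $D\to f^*C$ factors through $\cO\boxtimes Y$. By Lemma~\ref{lem:kflat} it remains a quasi-isomorphism after tensoring with $M$. So $(\cQ\boxtimes Y)\ot M\to(\cO\boxtimes Y)\ot M$ is injective in homology. Its $n$th summand induces the map in the statement.
\end{proof}

The next lemma uses the theorem of Donkin \cite{D} and of Akin and Buchsbaum \cite{AB} that the Schur algebra $\mathrm{End}_{k[\Sigma_n]}((k^n)^{\ot n})$ over a field $k$ has finite global dimension.

\begin{lem}\label{lem:schur}
Let $P$ be a bounded complex of $R[\Sigma_n]$-modules which are flat over $R$, and suppose $P$ vanishes above degree $b$. Suppose that $H_i(\Sigma_n;P\ot Y^{\ot n}\ot M)=0$ for all $i>b$ and all $R$-modules $M$. Then $\mathrm{Tor}_i^{R[\Sigma_n]}(P,X)=0$ for all $i>b$ and all $R[\Sigma_n]$-modules $X$.
\end{lem}

\begin{proof}
Put $G=\Sigma_n$. For a subgroup $\pi$ and an $R[\pi]$-module $X$, write $h_i^\pi(X)=H_i(\pi;P\ot X)$. Since $P$ is flat over $R$, these groups have long exact sequences in $X$, and $h^G_i(X)=\mathrm{Tor}_i^{R[G]}(P,X)$. For $i>b$ we have $H_i(P\ot X)=0$, so by the transfer $h_i^\pi(X)$ is killed by $|\pi|$.

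Fix a prime $p\leq n$ and a Sylow $p$-subgroup $\pi$ of $G$. Let $T=(\mathbb F_p^n)^{\ot n}$, and let $g$ be the global dimension of $\Lambda=\mathrm{End}_G(T)$. The module $T$ has a summand $\mathbb F_p[G]$, spanned by the tensors of $n$ distinct basis vectors. Let $e\in\Lambda$ be a projection onto it. Multiplication by $e$ is an exact functor from right $\Lambda$-modules to $\mathbb F_p[G]$-modules. It takes $\mathrm{Hom}_G(T,X)$ to $X$, and in particular it takes $\Lambda$ to $T$. Applying it to a projective resolution of $\mathrm{Hom}_G(T,\mathbb F_p[G/\pi])$ gives an exact sequence
\[
0\to T_g\to\dots\to T_0\to\mathbb F_p[G/\pi]\to0
\]
in which each $T_k$ is a summand of a sum of copies of $T$.

Let $M$ be an $R$-module killed by $p$, so that $T\ot_{\mathbb F_p}M=Y^{\ot n}\ot M$. Tensor the sequence with $M$ over $\mathbb F_p$. The hypothesis and Shapiro's lemma give $h_i^\pi(M)=0$ for $i>b+g$. The augmentation ideal of $\mathbb F_p[\pi]$ is nilpotent, so any $R[\pi]$-module killed by $p$ has a finite filtration with trivial action on the quotients. The same vanishing therefore holds for all such modules.

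Now let $X$ be any $R[G]$-module and let $i>b+g$. The kernel and cokernel of $p:X\to X$ are killed by $p$. So both maps $h_i^\pi(X)\to h_i^\pi(pX)\to h_i^\pi(X)$ are injective. Their composite is multiplication by $p$, which is nilpotent. Hence $h_i^\pi(X)=0$, and by the transfer the $p$-primary part of $h_i^G(X)$ vanishes. Doing this for every $p\leq n$, we find that $h_i^G$ vanishes on all modules once $i$ is large enough.

Finally, the norm gives an exact sequence $0\to X\to R[G]\ot X\to X'\to0$. For $i>b$ we have $h_i^G(R[G]\ot X)=H_i(P\ot X)=0$, so $h_i^G(X)$ is a quotient of $h_{i+1}^G(X')$. The lemma follows by descending induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose $\cO$ is rectifiable. In case (1), let $P$ be the degree $b$ part of $\cO(n)$, which is a direct summand. In case (2), let $P=\cO(n)$ and choose $b$ so that $P$ vanishes above degree $b$. The complex $P\ot_{\Sigma_n}Y^{\ot n}\ot M$ is zero above degree $b$, so Lemma~\ref{lem:inj} supplies the hypothesis of Lemma~\ref{lem:schur}. It follows that $P$ is a flat $R[\Sigma_n]$-module in case (1), and has finite Tor-dimension in case (2).

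For the converse, it is enough to find a quasi-isomorphism $f:\cO\to\cO'$ to a $\Sigma$-flat operad. Indeed, Theorem~\ref{thm:main} then gives natural quasi-isomorphisms of partial $\cO$-algebras
\begin{equation}\label{eq:rect}
A\longleftarrow BA\longrightarrow f^*LA\longleftarrow f^*B^0LA\longrightarrow f^*WLA,
\end{equation}
and the last term is genuine. In case (1) we take $\cO'=\cO$.

In case (2) we use the dual $\cJ$ of the surjections cooperad of Brantner, Campos and Nuiten \cite[Theorem A.1]{BCN}. This is an operad over $\mathbb Z$ with $\cJ(0)=0$. Each $\cJ(n)$ is a complex of free $\mathbb Z[\Sigma_n]$-modules in degrees $\leq0$, and there is a quasi-isomorphism to $\cJ$ from the nonunital commutative operad. For $n\geq1$ the map $\mathbb Z\to\cJ(n)$ is a quasi-isomorphism of complexes of free abelian groups, hence a chain homotopy equivalence. Since $\cO(0)=0$, we obtain a quasi-isomorphism of operads $\cO\to\cO'=\cO\ot_{\mathbb Z}\cJ$.

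It remains to show that $P\ot J$ is $G$-flat, where $G=\Sigma_n$, $P=\cO(n)$, and $J$ is the flat complex $R\ot_{\mathbb Z}\cJ(n)$. Its terms are flat $R[G]$-modules, so we need only check that $P\ot_G(J\ot Z)$ is acyclic when $Z$ is. Truncating a projective resolution gives a quasi-isomorphism $P'\to P$ from a bounded complex of flat $R[G]$-modules, and $P'\ot_G(J\ot Z)$ is acyclic. The cone $K$ of $P'\to P$ is a bounded acyclic complex of $R$-flat modules. Each term of $J\ot Z$ is an induced module $R[G]\ot M$, and $K\ot_G(R[G]\ot M)=K\ot M$ is acyclic. As $K$ is bounded, the total complex $K\ot_G(J\ot Z)$ is acyclic. Hence so is $P\ot_G(J\ot Z)$.
\end{proof}

\begin{cor}
The commutative operad over $R$ is rectifiable if and only if $R$ is a $\mathbb Q$-algebra. The same is true of the Lie operad.
\end{cor}

\begin{proof}
Over a $\mathbb Q$-algebra every operad is $\Sigma$-flat, by averaging. Otherwise $R$ maps to a field $k$ of some characteristic $p>0$. If $\cO(p)$ were flat over $R[\Sigma_p]$, then $k\ot\cO(p)$ would be projective over $k[\Sigma_p]$, and its dimension would be divisible by $p$. For these two operads the dimension is $1$ and $(p-1)!$.
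\end{proof}

Boundedness cannot be dropped from Theorem~\ref{thm:sharp}(2). The nonunital Barratt--Eccles operad over $\mathbb F_2$ is $\Sigma$-flat, hence rectifiable, but $\cE(2)$ has infinite Tor-dimension. We do not give a criterion that covers all operads. Our last example shows that the condition $\cO(0)=0$ is also needed, and that a general criterion would have to involve the operad composition.

\begin{ex}\label{ex}
We construct two bounded operads with the same underlying $\Sigma_n$-complexes, only one of which is rectifiable. Let $R=\mathbb F_2$ and $\Sigma_2=\{1,\tau\}$. Let $K$ be the acyclic complex with basis $c_0,c_1,c_1\tau,c_2,c_2\tau,c_3$, where $c_i$ has degree $i$, the elements $c_0$ and $c_3$ are fixed by $\tau$, and
\[
dc_1=c_0,\qquad dc_2=c_1+c_1\tau,\qquad dc_3=c_2+c_2\tau.
\]
Let $c\mapsto c'$ identify $K$ with a second copy $K'$, and let $\phi(c)$ be the coefficient of $c_3$ in $c$. For $t\in\mathbb F_2$ put
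\[
\cO_t(0)=Re\oplus Ru,\qquad\cO_t(1)=R1\oplus K',\qquad\cO_t(2)=K,
\]
with $e$ and $u$ cycles of degrees $0$ and $3$, and put $\cO_t(n)=0$ for $n>2$. Define
\[
c\circ_2e=c',\qquad c\circ_1e=(c\tau)',\qquad c'\circ_1e=t\phi(c)u,
\]
and let every composite of two elements of $K\oplus K'\oplus Ru$ be zero. This is an operad, because $\phi$ is a $\tau$-invariant chain map. It contains the $\Sigma$-flat operad $\cD$ spanned by $1$, $e$ and $u$, and the inclusion is a quasi-isomorphism.

For $t=0$, dividing by $K\oplus K'$ gives a quasi-isomorphism $\cO_0\to\cD$. So $\cO_0$ is rectifiable by \eqref{eq:rect}.

In a genuine $\cO_1$-algebra, if $e=dy$ then
\[
u=c_3(e,e)=d\big(c_3(e,y)+c_2(y,y)\big).
\]
So $[e]=0$ implies $[u]=0$ in homology. On the other hand, let $A=Ru$ be the $\cD$-algebra in which $e=0$. By Theorem~\ref{thm:main}(1) applied to $\cD\to\cO_1$, the partial $\cO_1$-algebra $LA$ has $[e]=0$ and $[u]\neq0$. Morphisms preserve these two classes, so $LA$ is not quasi-isomorphic to a genuine algebra.
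\end{ex}

\begin{thebibliography}{BCN}

\bibitem[AB]{AB} K. Akin and D. A. Buchsbaum, \emph{Characteristic-free representation theory of the general linear group II. Homological considerations}, Adv. Math. 72 (1988), 171--210.

\bibitem[BM]{BM} M. Basterra and M. A. Mandell, \emph{Homology of $E_n$ ring spectra and iterated $THH$}, Algebr. Geom. Topol. 11 (2011); arXiv:1007.5315.

\bibitem[BF]{BF} C. Berger and B. Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. 137 (2004); arXiv:math/0109158.

\bibitem[BCN]{BCN} L. Brantner, R. Campos and J. Nuiten, \emph{PD operads and explicit partition Lie algebras}, arXiv:2104.03870.

\bibitem[D]{D} S. Donkin, \emph{On Schur algebras and related algebras I}, J. Algebra 104 (1986), 310--328.

\bibitem[F]{F} B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem[Ka]{Ka} M. Karoubi, \emph{Cocha\^{\i}nes quasi-commutatives en topologie alg\'ebrique}, arXiv:math/0509268.

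\bibitem[Ke]{Ke} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 63--102.

\bibitem[KM]{KM} I. Kriz and J. P. May, \emph{Operads, algebras, modules and motives}, Ast\'erisque 233 (1995).

\bibitem[L]{L} T. Leinster, \emph{Homotopy algebras for operads}, arXiv:math/0002180.

\bibitem[M]{JM} J. E. McClure, \emph{On the chain-level intersection pairing for PL manifolds}, Geom. Topol. 10 (2006), 1391--1424.

\bibitem[PS]{PS} D. Pavlov and J. Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018); arXiv:1410.5675.

\bibitem[RSa]{RSa} B. Richter and S. Sagave, \emph{A strictly commutative model for the cochain algebra of a space}, Compos. Math. 156 (2020); arXiv:1801.01060.

\bibitem[RSh]{RSh} B. Richter and B. Shipley, \emph{An algebraic model for commutative $H\mathbb Z$-algebras}, Algebr. Geom. Topol. 17 (2017), 2013--2038.

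\bibitem[SS]{SS} S. Sagave and S. Schwede, \emph{Homotopy invariance of convolution products}, arXiv:1907.05188.

\bibitem[W]{W} S. O. Wilson, \emph{Rectifying partial algebras over operads of complexes}, arXiv:math/0410405.

\end{thebibliography}

\end{document}
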